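# Shifts and strengths of anharmonic confinement-induced resonances of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anharmonic confinement-induced resonances (ACIR) couple two colliding atoms to a molecule with excited center-of-mass (COM) motion. We give a theory of these resonances with controlled errors, for quasi-1D and quasi-2D single-well traps. Positions and strengths have asymptotic expansions to all orders in the anharmonicity $\alpha$, and the first-order shift is found exactly. The strength of the resonance with $N$ COM quanta is $O(\alpha^N)$, and its coefficient follows for every $N$ from a classical trajectory. For an optical lattice this coefficient is expressed through Legendre polynomials, and grows as $N!\,N^{-2}(3/32)^N$. In a square-lattice tube, any weak anharmonicity divides Olshanii's resonance into a doublet whose members carry 68% and 32% of the residue.

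## I. Introduction

Tight confinement changes how ultracold atoms scatter. A harmonic waveguide has a single confinement-induced resonance (CIR), where the 1D coupling constant diverges [1,2]. A harmonic layer has an analogous resonance at negative scattering length [3]. The Innsbruck experiment [4] instead found split resonances in anisotropic tubes, and a resonance at positive scattering length in layers.

Peng, Hu, Liu and Drummond [5] and Sala, Schneider and Saenz [6] traced these features to COM-excited molecules, which anharmonicity couples to the incoming atoms. A two-atom experiment confirmed the mechanism [7]. Reference [5] gives the resonance positions for all COM quantum numbers, with an anharmonic shift linear in $\alpha$. That shift is evaluated with a free-space molecular wave function, so it retains an error of order $\alpha$. Resonance strengths are not calculated there.

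Several other works are closely related. Peano et al. [8] reduced scattering in any waveguide to an operator problem, which is our starting point. Anharmonic molecule formation in lattices was studied in Refs. [9,10]. The most complete analytic model we know is that of Sala and Saenz [11]. It keeps the harmonic binding energy, and estimates each coupling from one matrix element between harmonic states. For $N\geq4$ a single matrix element omits terms of the same order, since the quartic term acting twice is as large as the sextic term acting once. Recent multiwell calculations are numerical [12].

In this paper we obtain the exact first-order positions and the exact leading strength of every resonance, with proved remainder orders. Strengths of high order require high-order perturbation theory, which we sum using a classical trajectory. This idea is adapted from Brown's treatment of threshold multiparticle amplitudes [13]. Here the interatomic interaction is kept to all orders.

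Section II defines the positions and strengths, and Sec. III states the general results. Sections IV and V apply them to tubes and layers, and Sec. VI concludes. Proofs are in the Appendix.

## II. Two-body CIR physics

### A. Positions and strengths

We set $\hbar=m=1$. Two atoms with a zero-range interaction of scattering length $a$ move in a potential $V(\mathbf x)$, with $\mathbf x\in\mathbb R^D$. The system is quasi-1D for $D=2$ and quasi-2D for $D=1$.

Let $h=-\frac12\nabla^2+V$ have ground state $\phi_0$ and ground energy $E_0$. Let $K_t(\mathbf x,\mathbf y)$ be the kernel of $e^{-t(h-E_0)}$, and let $S_t$ be the operator with kernel $K_t(\mathbf x,\mathbf y)^2$. We write $\rho=\phi_0^2$ and $\hat\rho=\rho/\|\rho\|$, using the $L^2$ norm.

At small separation the wave function is $f(\mathbf X)(1/r-1/a)/4\pi$, where $\mathbf X$ is the transverse COM coordinate. As in Ref. [8], this boundary condition gives $(\mathcal A_E-1/a)f=4\pi\rho$, with

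$$\mathcal A_E=-4\pi\int_0^\infty dt\left[(4\pi t)^{(D-3)/2}e^{Et}S_t-(4\pi t)^{-3/2}\right].\tag{2.1}$$

The collision energy $E$ is continued from negative values. The low-dimensional T matrix is $T=-\langle\rho|f\rangle$.

At large times $S_t\to|\rho\rangle\langle\rho|$. Hence $\mathcal A_E=\mathcal A-4\pi\Lambda|\rho\rangle\langle\rho|+o(1)$ as $E\to0$, where $\Lambda=\int_{t_0}^\infty(4\pi t)^{(D-3)/2}e^{Et}dt$ and

$$\mathcal A=-4\pi\int_0^\infty dt\left\{(4\pi t)^{(D-3)/2}\big[S_t-\theta(t-t_0)|\rho\rangle\langle\rho|\big]-(4\pi t)^{-3/2}\right\}.\tag{2.2}$$

We take $t_0=0$ for $D=2$, and any fixed $t_0>0$ for $D=1$.

Let $\mathcal P=1-|\hat\rho\rangle\langle\hat\rho|$ and $\ell=\mathcal{PA}\hat\rho$. The operator $\mathcal B=\mathcal{PAP}$, acting on functions orthogonal to $\rho$, has eigenvalues $b_{\mathbf N}$ and normalized eigenvectors $\psi_{\mathbf N}$. Eliminating this subspace gives $T^{-1}=\mathcal Q/(4\pi\|\rho\|^2)+\Lambda$, where

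$$\mathcal Q=\frac1a-\mathcal A_{00}-\sum_{\mathbf N}\frac{w_{\mathbf N}}{1/a-b_{\mathbf N}},\qquad w_{\mathbf N}=|\langle\psi_{\mathbf N}|\ell\rangle|^2,\tag{2.3}$$

and $\mathcal A_{00}=\langle\hat\rho|\mathcal A|\hat\rho\rangle$. The effective interactions are therefore

$$g_{1D}=\frac{4\pi\|\rho\|^2}{\mathcal Q},\qquad \ln a_{2D}=-\frac{\mathcal Q}{2\|\rho\|^2}+\text{const}.\tag{2.4}$$

At $1/a=b_{\mathbf N}$ a molecular level reaches the two-atom threshold. We call $b_{\mathbf N}$ the *position* of the ACIR and $w_{\mathbf N}$ its *strength*. Neither depends on $t_0$.

### B. Harmonic CIR solutions

For harmonic frequencies $\omega_j$, Mehler's formula gives

$$S_t=e^{-t\hat{\mathbf N}\cdot\boldsymbol\omega}\prod_j\left[\frac{\omega_j}{2\pi(1-e^{-2\omega_jt})}\right]^{1/2},\tag{2.5}$$

where $\hat{\mathbf N}$ counts COM quanta. Define

$$I_{\mathbf N}[g]=\mathrm{f.p.}\int_0^\infty dt\,W(t)\,e^{-t\mathbf N\cdot\boldsymbol\omega}g(t),\qquad W(t)=\frac{t^{-3/2}}{2\sqrt\pi}\prod_j\sqrt{\frac{2\omega_jt}{1-e^{-2\omega_jt}}}.\tag{2.6}$$

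The finite part at $t=0$ performs the subtraction in Eq. (2.1). The harmonic positions are $b^{(0)}_{\mathbf N}=-I_{\mathbf N}[1]$ for $\mathbf N\neq0$, in agreement with Refs. [5,6]. All strengths vanish, because $\hat\rho$ is then an eigenvector of $\mathcal A$.

## III. Anharmonic waveguides

### A. Hamiltonian

We consider $V(\mathbf x)=k^{-2}v(k\mathbf x)$ for small $k$. The function $v$ is smooth, has polynomially bounded derivatives, and satisfies

$$v(\boldsymbol\xi)=\tfrac12\sum_j\omega_j^2\xi_j^2+O(|\boldsymbol\xi|^3),\qquad v(\boldsymbol\xi)\geq c|\boldsymbol\xi|^2,\quad c>0.\tag{3.1}$$

An isolated lattice site is described by an even, separable $v$ that equals $\frac12\sum_j\omega_j^2\sin^2\xi_j$ near the origin. Then $k$ is the laser wave number.

We use the anharmonic parameters of Ref. [5]. The quartic term of $V$ is $\frac14\alpha_j\omega_j^3x_j^4$, and for the lattice $\alpha_j=-2k^2/3\omega_j$.

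A *multiplet* is the set of labels $\mathbf N$ sharing one harmonic position. We write $N=|\mathbf N|=\sum_jN_j$.

### B. Resonance shifts

**Result 1.** As $k\to0$, the number of eigenvalues of $\mathcal B$ tending to a harmonic position equals the size of its multiplet. They are the eigenvalues of a finite symmetric matrix with an asymptotic expansion to all orders in $k$. The total strength of the multiplet has such an expansion in $k^2$. All coefficients depend only on the Taylor series of $v$ at the origin.

**Result 2.** If $v$ is even and separable, then for every $\mathbf N$ and every anisotropy,

$$b_{\mathbf N}=b^{(0)}_{\mathbf N}+\sum_j\frac{\alpha_j}{4}\,I_{\mathbf N}\big[\Phi_{N_j}(\omega_jt)\big]+O(k^4),\tag{3.2}$$

where

$$\Phi_n(t)=\tfrac34(n^2+n-1)\,t+\tfrac34(2n+1)(t\coth t-1)+\tfrac9{16}\Big(\frac{t}{\sinh^2t}-\coth t\Big).\tag{3.3}$$

For the lattice, the remainder is $O(\alpha^2)$.

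### C. Resonance strengths

Let $\bar U=\frac12\sum_j\omega_j\xi_j^2+\dots$ be the power series that solves $|\nabla\bar U|^2=2v$. Consider the zero-energy trajectory in imaginary time, together with a $D\times D$ matrix $\Sigma_t$:

$$\dot{\boldsymbol\xi}_t=-\nabla\bar U(\boldsymbol\xi_t),\qquad\dot\Sigma_t=2-\bar U''(\boldsymbol\xi_t)\Sigma_t-\Sigma_t\bar U''(\boldsymbol\xi_t).\tag{3.4}$$

The initial values are $\boldsymbol\xi_0=\boldsymbol\xi$ and $\Sigma_0=0$. Put $\mathcal J_t(\boldsymbol\xi)=[\det\Sigma_t(0)/\det\Sigma_t(\boldsymbol\xi)]^{1/2}$.

For $|\mathbf N|>|\mathbf M|$, let $A_{\mathbf{NM}}$ be the coefficient of the monomial $\boldsymbol\xi^{\mathbf N}$ in $-\int_0^\infty W\mathcal J_t\,\boldsymbol\xi_t^{\mathbf M}dt$. Define

$$\gamma_{\mathbf N}=\sum_{\text{chains}}\frac{A_{\mathbf N\mathbf M_r}\cdots A_{\mathbf M_2\mathbf M_1}A_{\mathbf M_10}}{\prod_{i=1}^r\big(b^{(0)}_{\mathbf N}-b^{(0)}_{\mathbf M_i}\big)}.\tag{3.5}$$

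This finite sum runs over $0<|\mathbf M_1|<\dots<|\mathbf M_r|<N$, and includes the direct term $r=0$.

**Result 3.** Suppose all members of a multiplet have the same $N$. Its total strength is

$$\sum_{\mathbf N}w_{\mathbf N}=k^{2N}\sum_{\mathbf N}\gamma_{\mathbf N}^2\prod_j\frac{N_j!}{(4\omega_j)^{N_j}}+O(k^{2N+2}).\tag{3.6}$$

The hypothesis holds in every layer, and in tubes with equal or incommensurate frequencies. Neither parity nor separability of $v$ is needed.

The power $k^{2N}$ is attained. Take a separable trap with $\omega_x=1$, and let $g$ be the coefficient of $\xi_x^{N+2}$ in $v$. It enters $\gamma_{(N,0)}$ only through the direct term. By Eq. (3.4), it adds to $\mathcal J_t$ the term

$$g\,\xi_x^N\,\frac{N+1}{1-e^{-2t}}\int_0^te^{-2(t-t')-Nt'}(1-e^{-2t'})\,dt'.\tag{3.7}$$

The integral is positive. With the other Taylor coefficients fixed, $\gamma_{(N,0)}$ therefore vanishes for exactly one value of $g$.

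### D. Optical lattices

For one lattice direction with $\omega=1$, we have $\bar U'=\sin\xi$. Introduce $s=-\tan^2(\xi/2)$ and $q=e^{-2t}$. The trajectory is then $s_t=qs$, and

$$\Sigma_t=2\sin^2\xi_t\int_0^t\frac{dt'}{\sin^2\xi_{t'}}=\frac{(1-q)-4tqs+q(1-q)s^2}{(1-qs)^2}.\tag{3.8}$$

With $\mu=t/\sinh t$, this gives the generating function of the Legendre polynomials $P_n$:

$$\mathcal J_t=\frac{1-qs}{\sqrt{1-2\mu e^{-t}s+qs^2}}=\sum_{n\geq0}J_n(t)s^n,\qquad J_n=e^{-nt}\big[P_n(\mu)-e^{-t}P_{n-1}(\mu)\big],\tag{3.9}$$

where $J_0=1$.

Odd states are uncoupled by parity. For even states we use $s_j=-\xi_j^2/4+\dots$ as coordinates. Let $\tilde\gamma_{\mathbf N}$ be the sum (3.5) over even labels, with

$$A_{\mathbf{NM}}=-I_{\mathbf M}\Big[\prod_jJ_{(N_j-M_j)/2}(\omega_jt)\Big].\tag{3.10}$$

Only chains with $M_j\leq N_j$ at each step contribute. Since $\gamma_{\mathbf N}=(-1/4)^{N/2}\tilde\gamma_{\mathbf N}$, each state contributes to Eq. (3.6) the leading strength

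$$\boxed{\,w_{\mathbf N}\simeq\tilde\gamma_{\mathbf N}^2\prod_jN_j!\left(\frac{3\alpha_j}{32}\right)^{N_j}}\tag{3.11}$$

**Result 4.** There is a constant $K>0$, the same for layers and for tubes of any anisotropy, such that

$$\lim_{n\to\infty}n\,\tilde\gamma_{(2n,0)}=-K\sqrt{\omega_x}.\tag{3.12}$$

Thus the coefficient of $\alpha_x^N$ in Eq. (3.11) is nonzero for all large even $N$, and is asymptotic to $4K^2\omega_x\,N!\,N^{-2}(3/32)^N$. Here $\alpha\to0$ is taken first, so this is a statement about the coefficients.

## IV. Anharmonic CIR in a quasi-1D waveguide

### A. Anisotropic confinement

Suppose that $b^{(0)}_{\mathbf N}$ is nondegenerate and differs from the harmonic value of $\mathcal A_{00}$. By Eqs. (2.3) and (2.4), $g_{1D}$ has a zero at $1/a=b_{\mathbf N}$ and a pole next to it. To leading order their separation is

$$\Delta(1/a)=\frac{w_{\mathbf N}}{b_{\mathbf N}-\mathcal A_{00}}.\tag{4.1}$$

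This is the resonance width in the usual Feshbach sense. Equations (3.2) and (3.11) therefore give both position and width.

### B. Multiple resonances in a square lattice

Now take $\omega_x=\omega_y=1$, with oscillator length $d=\sqrt{2/\omega}$. Then $W=(\pi t)^{-1/2}/(1-q)$. We expand each integrand in powers of $q$ and integrate term by term, using analytic continuation for the finite part. With the Hurwitz values $\zeta_p=\zeta(p,N/2)$, this gives

$$\begin{aligned}
d\,I_N[1]&=\zeta_{1/2},\qquad d\,I_N[t]=\tfrac14\zeta_{3/2},\\
d\,I_N[t\coth t-1]&=-\tfrac12\zeta_{1/2}+\tfrac14(1-N)\zeta_{3/2},\\
d\,I_N[t/\sinh^2t-\coth t]&=-\tfrac32\zeta_{-1/2}+\tfrac12(N-1)\zeta_{1/2}+\tfrac18N(N-2)\zeta_{3/2}.
\end{aligned}\tag{4.2}$$

The resonance positions follow:

$$\boxed{\,d\,b_{\mathbf N}=-\zeta_{1/2}+\frac{3\alpha}{256}\Big\{\big[4(N_x^2+N_y^2)-5N^2-2N\big]\zeta_{3/2}-4(N+7)\zeta_{1/2}-36\zeta_{-1/2}\Big\}+O(\alpha^2)}\tag{4.3}$$

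For the strengths, let $C=-\zeta(1/2)=1.46035$ and $Z=\zeta(3/2)=2.61238$. The same expansion gives

$$d\,I_0[J_1]=\frac C2,\quad d\,I_2[J_1]=1-\frac{Z-C}2,\quad d\,I_0[J_2]=\frac{7C-Z}{16},\quad d\,I_0[J_1^2]=\frac{5Z-3C}8-1.$$

The only denominator needed is $d(b_4^{(0)}-b_2^{(0)})=1$. Hence

$$\begin{aligned}
d\,\tilde\gamma_{(2,0)}&=-C/2,\\
d\,\tilde\gamma_{(4,0)}&=\tfrac14C(2+C-Z)-\tfrac1{16}(7C-Z)=-0.1660,\\
d\,\tilde\gamma_{(2,2)}&=\tfrac12C(2+C-Z)+1-\tfrac18(5Z-3C)=0.5341.
\end{aligned}\tag{4.4}$$

Only the symmetric combination $(N,0)_+$ of $(N,0)$ and $(0,N)$ is coupled, and it carries the strength of both. The states $(4,0)_+$ and $(2,2)$ separate at first order, so each has its own strength. Table I collects these results.

**Table I.** Positions and leading strengths in a square-lattice tube, with $\bar\alpha=3\alpha/32$. Shifts are coefficients of $\alpha$ in $d/a$.

| State | $d\,b^{(0)}$ | Exact shift | Shift from Ref. [5] | $d^2w$ |
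|---|---|---|---|---|
| $(1,0)$ | 0.605 | $+0.033$ | $-0.052$ | 0 by parity |
| $(2,0)_+$ | 1.460 | 0.459 | 0.432 | $2.133\,\bar\alpha^2$ |
| $(2,2)$ | 2.460 | 0.720 | 0.712 | $1.141\,\bar\alpha^4$ |
| $(4,0)_+$ | 2.460 | 1.325 | 1.317 | $1.323\,\bar\alpha^4$ |

The approximation of Ref. [5] is good for deeply bound molecules. It is 6% low for the dominant resonance, and has the wrong sign for $(1,0)$.

The first-order selection rule of Ref. [6] allows excitation along one axis only. We find that $(2,2)$, which that rule excludes, is nearly as strong as $(4,0)_+$.

A cubic term $kgx^3$ in $V$ couples the $N=1$ resonance. Equation (3.7) becomes $2g\xi_xe^{-t}\tanh(t/2)$, and the leading strength is $[(1-2^{3/2})\zeta(-1/2)]^2k^2g^2=0.144\,k^2g^2$.

### C. Splitting of the harmonic CIR

In the isotropic harmonic guide, $\mathcal A_{00}$ and $b_{(2,0)}$ both equal $C/d$, a degeneracy related to the Feshbach picture of Ref. [2]. Equation (4.1) then fails for $N=2$. Peano et al. [8] already found several resonances in a non-parabolic magnetic guide. For the lattice, the splitting can now be given in closed form.

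The value of $d\mathcal A_{00}$ follows from Eq. (4.3) with $\mathbf N=0$ and $\zeta_p=\zeta(p)$. This is because the subtraction in Eq. (2.2) removes exactly the $q^0$ term. Put $x=d/a-C$. For $x=O(\alpha)$,

$$d\,\mathcal Q\simeq x-x_0-\frac{C^2\bar\alpha^2}{x-x_2},\qquad x_2=0.459\,\alpha,\quad x_0=x_2+(Z-C)\bar\alpha.\tag{4.5}$$

The other poles contribute $O(\alpha^2)$. The zeros of $\mathcal Q$ are

$$x_\pm=x_2+\tfrac12\bar\alpha\Big[Z-C\pm\sqrt{(Z-C)^2+4C^2}\Big]+O(\alpha^2).$$

Since $4\pi\|\rho\|^2\to4/d^2$, we obtain

$$g_{1D}\simeq\frac4d\left[\frac{0.683}{x-0.660\,\alpha}+\frac{0.317}{x-0.366\,\alpha}\right].\tag{4.6}$$

The two poles approach each other as $\alpha\to0$, but their residues remain comparable. For the value $\alpha=-0.133$ used in Ref. [5], the first-order separation is $0.039$ in $d/a$.

## V. Anharmonic CIR in a quasi-2D system

For a layer with $\omega=1$, the weight is $W=t^{-1}[2\pi(1-q)]^{-1/2}$. The integrals containing a factor $t$ are beta functions:

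$$d\,I_N[t]=\frac{\Gamma(N/2)}{2\Gamma(\frac{N+1}2)},\quad I_N[t\coth t]=(1-2N)I_N[t],\quad I_N\Big[\frac t{\sinh^2t}\Big]=\tfrac43N(N-1)I_N[t].$$

Equation (3.2) becomes

$$b_N=b_N^{(0)}+\frac{3\alpha}{64}\Big\{4(2N+1)b_N^{(0)}-8N^2I_N[t]-3I_N[\coth t]\Big\}+O(\alpha^2).\tag{5.1}$$

To evaluate this for $N=2$, substitute $y=1-q$ and expand $-y/\ln(1-y)=1-\sum_{n\geq1}G_ny^n$. Then

$$\sqrt\pi\,d\,b_2^{(0)}=2+\sum_n\frac{G_n}{n-1/2}=3.096,\qquad\sqrt\pi\,d\big(I_2[\coth t]-b_2^{(0)}\big)=-\frac43-\sum_n\frac{2G_n}{n-3/2}=0.219.$$

Since $J_1=q[t(1+\coth t)-1]$, we also have $d\,\tilde\gamma_2=2/\sqrt\pi-d\,b_2^{(0)}=-0.618$. The position and the singular part of the 2D scattering length are

$$d\,b_2=1.747+0.528\,\alpha+O(\alpha^2),\qquad\ln a_{2D}\simeq\frac{0.0060\,\alpha^2}{d/a-d\,b_2}.\tag{5.2}$$

At the mean experimental anharmonicity $\alpha=-0.121$, this gives $a=0.84\,a_\perp$, where $a_\perp=d/\sqrt2$. The measured value is $0.84(3)\,a_\perp$ [4,5]. The data are not precise enough to distinguish Eq. (5.2) from the earlier estimates.

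## VI. Conclusion

We have obtained the exact first-order ACIR positions and the leading strength of resonances with any number of COM quanta. Both are the first terms of expansions that exist to all orders. They give the width of each resonance, the large-order behavior for an optical lattice, and the doublet that replaces Olshanii's resonance.

The results concern a single well, a zero-range interaction and threshold collisions. The remainder estimates are not uniform in $N$. For the lattice, nonvanishing of $\tilde\gamma_{(N,0)}$ is proved for the low orders evaluated above and for all sufficiently large even $N$, but not for each intermediate value. Tunneling between sites and three-body loss are not treated.

## Appendix: Anharmonic perturbation theory

### 1. Remainder estimates

We follow the usual strategy for justifying a harmonic approximation [14], applied here to the nonlocal operator $\mathcal A$. We define $\mathcal A$ as the Friedrichs extension of Eq. (2.2) from Schwartz functions. Below, $c$ denotes various positive constants.

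**Smoothness in $k$.** We have $V\geq c|\mathbf x|^2$, and every derivative of $V$ in $k$ or $\mathbf x$ is polynomially bounded, uniformly for $|k|\leq1$. In the Feynman–Kac formula, each derivative brings down a polynomially bounded factor, while the weight is bounded by that of an oscillator.

Thus, for $t$ in a compact subset of $(0,\infty)$, the kernel of $e^{-th}$ is a Schwartz function depending smoothly on $k$. The ground state is isolated at $k=0$, so $E_0$ and $\phi_0$ are also smooth in $k$.

The operator $K_t'=K_t-|\phi_0\rangle\langle\phi_0|$ satisfies $\|K_1'\|<1$, uniformly for small $k$. Factoring $K'_t$ into unit time steps shows that its kernel, and each $k$-derivative, decays exponentially in both the supremum and $L^2$ norms. The part $t>1$ of Eq. (2.2) is therefore smooth in operator norm.

For $t<1$ we use

$$(4\pi t)^{D/2}S_tf(\mathbf X)=\mathbb E\Big[e^{-\int_0^t[V(\mathbf X_{t'}+\mathbf r_{t'}/2)+V(\mathbf X_{t'}-\mathbf r_{t'}/2)-2E_0]dt'}f(\mathbf X_t)\Big].\tag{A1}$$

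Here $\mathbf X_{t'}$ is a Brownian motion from $\mathbf X$, and $\mathbf r_{t'}$ is an independent Brownian bridge from $0$ to $0$. For Schwartz $f$, the right side minus $f$ is $O(t)$ in $L^2$, as is each of its $k$-derivatives. This is integrable against $t^{-3/2}$.

Hence $\mathcal Af$ is smooth in $k$ whenever $f$ is a Schwartz function depending smoothly on $k$. Its Taylor series may be computed under the integral.

**Compactness.** Let $\mathcal A[V]$ be the operator (2.1) at $E=-1-2E_0$. The long-time estimate above and $\|S_t\|\leq e^{2E_0t}(4\pi t)^{-D/2}$ show that $\mathcal A-\mathcal A[V]$ is uniformly bounded.

Choose a fixed harmonic potential $V_-\leq V$. Let $H_-\leq H$ be the corresponding noninteracting two-atom Hamiltonians. For a Gaussian approximation $\delta_\varepsilon$ to $\delta^3(\mathbf r)$,

$$\langle f|\mathcal A[V]-\mathcal A[V_-]|f\rangle=4\pi\lim_{\varepsilon\to0}\langle f\delta_\varepsilon|(H_-+1)^{-1}-(H+1)^{-1}|f\delta_\varepsilon\rangle\geq0.$$

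The limit passes under the time integral because the difference of the two Feynman–Kac expressions is uniformly $O(t^{-1/2})$ at small $t$. Therefore $\mathcal A\geq\mathcal A[V_-]-c$.

By Eq. (2.5), $\mathcal A[V_-]$ is diagonal in an oscillator basis, with eigenvalues tending to infinity. So normalized eigenvectors of $\mathcal B$ with bounded eigenvalues lie in a fixed compact subset of $L^2$.

**Proof of Result 1.** Let $H_{\mathbf N}$ be the monic Hermite polynomials for the weight $\hat\rho^2$ at $k=0$. Testing against $\mathcal P(\hat\rho H_{\mathbf N})$ shows that every limit of the above eigenvectors is a harmonic eigenvector. This bounds the number of eigenvalues near a harmonic position by the size of its multiplet, and excludes eigenvalues elsewhere. The same test functions are approximate eigenvectors, so the bound is attained.

It follows that $(z-\mathcal B)^{-1}$ is uniformly bounded on a small circle around the position. Let $\Pi$ be the spectral projector obtained by integrating around this circle.

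We show in part 3 that the formal perturbation series for the resolvent maps $\hat\rho$ times a polynomial to functions of the same form, at each order. By smoothness, its truncation at order $k^m$ solves the resolvent equation up to $O(k^{m+1})$. The resolvent bound makes the error in the solution $O(k^{m+1})$ as well.

Contour integration now gives asymptotic expansions of $\Pi\ell$, and of the matrix of $\mathcal B$ in the orthonormalized basis $\Pi\mathcal P(\hat\rho H_{\mathbf N})$. The total strength $\|\Pi\ell\|^2$ is even in $k$, since $k\to-k$ is a spatial reflection. ∎

### 2. The first-order shift

For separable $V$, the operator $S_t$ factorizes, so it suffices to treat one direction with $\omega=1$. The two-atom perturbation, measured from the shifted threshold, is

$$\frac\alpha4\Big(2X^4+3X^2r^2+\frac{r^4}8-\frac32\Big).$$

In the COM state $n$ we have $\langle X^2\rangle=(2n+1)/4$ and $\langle X^4\rangle=3(2n^2+2n+1)/16$.

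The relative coordinate is a harmonic bridge pinned to zero at times $0$ and $t$. It is Gaussian, with variance $\sigma(t')=2\sinh t'\sinh(t-t')/\sinh t$. Direct integration gives

$$\int_0^t\sigma\,dt'=t\coth t-1,\qquad\int_0^t\sigma^2dt'=t+\frac32\Big(\frac t{\sinh^2t}-\coth t\Big).$$

The diagonal element of $S_t$ is therefore multiplied by $1-\frac\alpha4\Phi_n$, where

$$\Phi_n=\int_0^t\Big[2\langle X^4\rangle+3\langle X^2\rangle\sigma+\tfrac38\sigma^2-\tfrac32\Big]dt'.$$

This is Eq. (3.3).

The first-order perturbation changes only one COM quantum number, so it is diagonal within any multiplet. The first-order change of $\mathcal P$ has no matrix elements between states with $\mathbf N\neq0$. For even $v$ the expansion is in powers of $k^2$, and Result 2 follows from Result 1. ∎

### 3. The leading strengths

Write $\phi_0=e^{-U}$ and $U=\sum_jk^jU_j$. The Schrödinger equation becomes $\frac12|\nabla U|^2-\frac12\nabla^2U=V-E_0$. At order $k^j$, it equates $(\sum_i\omega_ix_i\partial_i-\frac12\nabla^2)U_j$ to a polynomial of degree at most $j+2$. By induction, $\deg U_j\leq j+2$, and the terms of top degree form the series $\bar U$.

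Call a formal series $\sum_jk^jp_j(\mathbf X)$ *regular* if $\deg p_j\leq j$. Equivalently, it has no negative powers of $k$ when written in terms of $\boldsymbol\xi=k\mathbf X$. Its *symbol* $\bar p(\boldsymbol\xi)$ is its value at $k=0$ with $\boldsymbol\xi$ fixed. In particular $\mathbf u=k\nabla U$ is regular, with symbol $\nabla\bar U$.

We now represent the function $\hat\rho p$ by $p$. Dividing the two-atom heat equation by $\phi_0(\mathbf x_1)\phi_0(\mathbf x_2)$ shows that $S_tp=F|_{\mathbf r=0}$. Here $\partial_tF=\mathcal LF$, the initial value is $F=p\,\delta(\mathbf r)$, and

$$\mathcal L=\frac{k^2}4\nabla_\xi^2+\nabla_r^2-\frac{\mathbf u_++\mathbf u_-}2\cdot\nabla_\xi-\frac{\mathbf u_+-\mathbf u_-}k\cdot\nabla_r,\qquad\mathbf u_\pm=\mathbf u(\boldsymbol\xi\pm k\mathbf r/2).\tag{A2}$$

This operator contains no negative powers of $k$. So each term in the Duhamel expansion of $S_t$ preserves regularity. Symbols evolve under

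$$\bar{\mathcal L}=\nabla_r^2-\nabla\bar U\cdot\nabla_\xi-(\bar U''\mathbf r)\cdot\nabla_r .$$

This generates the deterministic flow $\boldsymbol\xi_t$ and a linear Gaussian process for $\mathbf r$. Started at $\mathbf r=0$, that process has mean zero and the covariance $\Sigma_t$ of Eq. (3.4). Hence $S_tp$ has symbol $\bar p(\boldsymbol\xi_t)/\sqrt{\det2\pi\Sigma_t}$.

The projector $\mathcal P$ subtracts a constant, and acts on symbols as $\bar p\mapsto\bar p-\bar p(0)$. On symbols without a constant term, we therefore have

$$\bar{\mathcal B}\bar p=-\mathrm{f.p.}\int_0^\infty W\mathcal J_t\,\bar p(\boldsymbol\xi_t)\,dt,\qquad\bar\ell=-\int_0^\infty W(\mathcal J_t-1)\,dt.\tag{A3}$$

The operator $\bar{\mathcal B}$ never lowers the degree. Its degree-preserving part is diagonal on monomials, with entries $b^{(0)}_{\mathbf N}$.

The harmonic resolvent is diagonal on Hermite polynomials, so it preserves degree. Thus the formal series $p=(z-\mathcal B)^{-1}\ell$ is regular. The same argument applies to any polynomial source after multiplication by a power of $k$, as needed in part 1. The symbol of $p$ obeys

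$$(z-b^{(0)}_{\mathbf N})\,\bar p_{\mathbf N}=A_{\mathbf N0}+\sum_{0<|\mathbf M|<N}A_{\mathbf{NM}}\,\bar p_{\mathbf M}.\tag{A4}$$

Iterating this equation shows that the residue of $\bar p_{\mathbf N}$ at $z=b^{(0)}_{\mathbf N}$ is $\gamma_{\mathbf N}$.

The series $\Pi\ell=\oint p\,dz/2\pi i$ is regular. Since $\Pi^2=\Pi$, its first nonzero term lies in the harmonic multiplet, and so has degree $N$. Regularity forbids such a term before order $k^N$. At that order its leading coefficients are the residues just found:

$$\Pi\ell=k^N\sum_{\mathbf N}\gamma_{\mathbf N}H_{\mathbf N}+O(k^{N+1}).\tag{A5}$$

The $H_{\mathbf N}$ are orthogonal, with squared norms $\prod_jN_j!/(4\omega_j)^{N_j}$. Evenness in $k$ then gives Result 3.

The $\gamma_{\mathbf N}$ are the lowest-degree coefficients of the symbol of $\Pi\ell$. They are therefore unchanged by a substitution $\xi_j\to\xi_j+O(\xi^2)$, such as $\xi_j\to2\tan(\xi_j/2)$. This justifies Eq. (3.10). ∎

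### 4. High orders in an optical lattice

Set $\omega_x=1$ and $\lambda_i=b^{(0)}_{(2i,0)}$. The only properties of $W$ that we use are

$$W=\frac{1+O(t)}{2\sqrt\pi\,t^{3/2}}\ \ (t\to0),\qquad\frac{t^{-3/2}}{2\sqrt\pi}\leq W\leq c\,(t^{-3/2}+t^{-1/2}).$$

They imply $\lambda_n-\lambda_i\geq\sqrt{2n}-\sqrt{2i}$. The two sides are asymptotically equal when $n\to\infty$ with $i/n\to x<1$.

**Change of basis.** Multiply all symbols by $\sqrt{1-s}$, which does not change the residue $\tilde\gamma_{(2n,0)}$. The factor $\mathcal J_t$ in $\bar{\mathcal B}$ is replaced by

$$R_t=\left[\frac{(1-s)(1-qs)}{(1-z_ts)(1-\bar z_ts)}\right]^{1/2}=1-\sum_{l\geq1}r_l(t)s^l,$$

where $z_t=e^{-t+i\theta}$ and $\cos\theta=\mu$. Define

$$B_{ji}=\int_0^\infty Wq^ir_{j-i}\,dt,\qquad u(s)=\sum_{i\geq1}u_is^i=-\sqrt{1-s}\int_0^\infty W(\mathcal J_t-1)\,dt.$$

The chain sum becomes

$$\tilde\gamma_{(2n,0)}=\sum_{i=1}^ny_iu_i,\qquad y_n=1,\quad y_i=\sum_{i<j\leq n}\frac{B_{ji}}{\lambda_n-\lambda_i}\,y_j.\tag{A6}$$

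We use the transfer theorem of Flajolet and Odlyzko [15]. Let $\Omega=\{|s|<1+\delta,\ |\arg(s-1)|>\pi/3\}$. If a function is analytic in $\Omega$ and bounded there by $A|1-s|^{-p}$, then its $l$th Taylor coefficient is at most $c_pAl^{p-1}$ in modulus.

Since $\mu\geq1/\cosh t$, we have $\theta\leq t$. For small $\delta$, the quantities $|1-z_ts|$, $|1-\bar z_ts|$ and $|1-qs|$ are then all comparable to $|1-s|+\min(t,1)$, uniformly in $\Omega$.

**The source.** Put $\tau=1-s$. Equation (3.9) gives

$$\mathcal J_t^{-2}-1=\frac{s\,[-2J_1+q(1-q)s]}{(1-qs)^2},\qquad J_1=t-\tfrac53t^2+O(t^3).$$

Uniformly in $\Omega$ for $t\leq1$, it follows that

$$\mathcal J_t=\frac{\tau+2t}{\sqrt{(\tau+t)^2+t^2/3}}+O(t).$$

For $t>1$ we have $\mathcal J_t-1=O(tq)$. Rescaling $t$ by $\tau$ gives $u(s)=-\chi+O(|\tau|^{1/2})$, where

$$\chi=\frac1{2\sqrt\pi}\int_0^\infty\frac{dx}{x^{3/2}}\left[\frac{1+2x}{\sqrt{(1+x)^2+x^2/3}}-1\right]>0.$$

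The transfer theorem gives $u_i=O(i^{-3/2})$, and Abel's theorem gives $\sum_iu_i=-\chi$.

**A bound on the chains.** We have

$$R_t^2-1=-\frac{|1-z_t|^2s}{(1-z_ts)(1-\bar z_ts)}.$$

Therefore $|R_t-1|\leq c\min(1,t^2/|\tau|^2)$ in $\Omega$, and the transfer theorem gives $|r_l|\leq c\min(1/l,\,lt^2)$.

Integrating separately for $j-i\leq i$ and $j-i>i$ gives $|B_{ji}|\leq c\,(j-i)j^{-3/2}$. Since $(j-i)/(n-i)\leq j/n$, we obtain

$$\frac{|B_{ji}|}{\lambda_n-\lambda_i}\leq\frac c{\sqrt{jn}}.\tag{A7}$$

Chains with $p$ intermediate points thus contribute at most $c(2c)^p/p!$ to $n|y_i|$. In particular $ny_i$ is uniformly bounded for $i<n$.

**The limit.** As $t$ and $\tau$ tend to zero at a fixed ratio,

$$R_t\to\sqrt{\frac{1-\kappa}{1+\kappa/3}}=1-\sum_{p\geq1}h_p\kappa^p,\qquad\kappa=\frac{t^2}{(\tau+t)^2}.$$

Logarithmic differentiation gives $h_1=2/3$ and $3(p+1)h_{p+1}=(p-1)(2h_p+h_{p-1})$. Hence every $h_p$ is nonnegative.

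Apply Cauchy's formula along the boundary of $\Omega$, indented at distance $1/l$ from $s=1$. As $l\to\infty$ at fixed $lt$, it becomes a Laplace inversion in $\tau$:

$$l\,r_l(t)\to e^{-lt}\sum_p\frac{h_p(lt)^{2p}}{(2p-1)!}.$$

The bound on $r_l$ permits dominated convergence in the integral for $B_{ji}$. For $j\to\infty$ with $i/j\to x<1$, it gives

$$\sqrt j\,B_{ji}\to\mathcal K(x)=\frac1{2\sqrt\pi}\sum_ph_p\frac{\Gamma(2p-\frac12)}{(2p-1)!}\frac{(1-x)^{2p-1}}{(1+x)^{2p-1/2}}>0.$$

For fixed $i$, each chain sum in $ny_i$ is a Riemann sum. It runs from $x=0$ to $x=1$, with positive limiting kernel $\mathcal K(x/x')/[\sqrt{2x'}(1-\sqrt x)]$. The bound (A7) dominates these sums and the series over chain lengths.

Thus $ny_i\to Y$, where $Y$ is independent of $i$ and of the anisotropy. The direct chain alone gives $Y\geq\mathcal K(0)/\sqrt2>0$.

Finally, $nu_n\to0$ and $\sum_i|u_i|<\infty$. Dominated convergence in Eq. (A6) gives $n\tilde\gamma_{(2n,0)}\to-\chi Y$. This proves Result 4, with $K=\chi Y$. ∎

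## References

1. M. Olshanii, Phys. Rev. Lett. **81**, 938 (1998).
2. T. Bergeman, M. G. Moore, and M. Olshanii, Phys. Rev. Lett. **91**, 163201 (2003).
3. D. S. Petrov, M. Holzmann, and G. V. Shlyapnikov, Phys. Rev. Lett. **84**, 2551 (2000).
4. E. Haller et al., Phys. Rev. Lett. **104**, 153203 (2010).
5. S.-G. Peng, H. Hu, X.-J. Liu, and P. D. Drummond, Phys. Rev. A **84**, 043619 (2011).
6. S. Sala, P.-I. Schneider, and A. Saenz, Phys. Rev. Lett. **109**, 073201 (2012).
7. S. Sala et al., Phys. Rev. Lett. **110**, 203202 (2013).
8. V. Peano, M. Thorwart, C. Mora, and R. Egger, New J. Phys. **7**, 192 (2005).
9. E. L. Bolda, E. Tiesinga, and P. S. Julienne, Phys. Rev. A **71**, 033404 (2005).
10. J. P. Kestner and L.-M. Duan, New J. Phys. **12**, 053016 (2010).
11. S. Sala and A. Saenz, Phys. Rev. A **94**, 022713 (2016).
12. F. Revuelta and A. Saenz, arXiv:2611.19300 (2026).
13. L. S. Brown, Phys. Rev. D **46**, R4125 (1992).
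14. B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).
15. P. Flajolet and A. Odlyzko, SIAM J. Discrete Math. **3**, 216 (1990).
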